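\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\title{Automorphism group schemes of varieties isogenous to a product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the quotient of a product of projective varieties by a free diagonal action of a finite group scheme $G$, in any characteristic. We show that, once the presentation is made minimal, the normalizer of $G$ induces an open subgroup scheme of finite index in $\Aut_X$. The automorphisms preserving the natural fibrations of $X$ are exactly those that lift factor by factor, and they form a finite extension of the part coming from centralizers. Their index is either infinite or at most a multinomial coefficient, and we determine which case occurs. This extends Martin's theorem on bielliptic and quasi-bielliptic surfaces to arbitrary factors and arbitrary $G$, by a proof that uses no classification.
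\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq 0$. By a variety we mean an integral projective $k$-scheme, with no condition on its singularities. A \emph{presentation} of a variety $X$ is a quotient map
$$\pi: Y=Y_1\times\dots\times Y_n\to Y/G=X,\qquad n\geq 2,$$
where the $Y_i$ are varieties of dimension $d_i>0$ and $G$ is a finite group scheme with actions $\alpha_i:G\to\Aut_{Y_i}$ whose product is free. It is \emph{minimal} if $G$ acts faithfully on $Y_{\neq i}:=\prod_{j\neq i}Y_j$ for every $i$. This can always be arranged: the kernel $K$ of the action on $Y_{\neq i}$ acts freely on $Y_i$, so we may replace $(G,Y_i)$ by $(G/K,Y_i/K)$. A presentation yields fibrations $f_i:X\to Y_i/G$. We write $\Aut_X^f$ for the open subgroup scheme of $\Aut_X$ whose $k$-points \emph{preserve} every $f_i$, that is, permute its fibers.

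Basic examples are the bielliptic and quasi-bielliptic surfaces $(E\times C)/G$, where $E$ is an elliptic curve, $G\subseteq E$, and $C$ is a smooth or cuspidal curve of arithmetic genus $1$ with $C/G\cong\PP^1$. Their automorphism groups were studied over $\mathbb C$ by Bennett and Miranda \cite{BM90}. In all characteristics, Martin \cite[Theorem 1.1]{Mar22} proved that $\Aut_X$ is an extension of a finite \'etale group scheme $M$ by the image of the centralizers of $G$ on the two factors. He also found that $\Aut_X\cong N_{\Aut_E\times\Aut_C}(G)/G$ \cite[Corollary 1.2]{Mar22}. For quasi-bielliptic surfaces, he obtained this by going through the list of Bombieri and Mumford \cite{BM76}, and he noted that a conceptual explanation was missing.

Our aim is to prove such statements for all presentations. Only one new notion is needed. Let $A_i$ be the largest Abelian subvariety of $\Aut_{Y_i}$, on which $G$ acts by conjugation. A \emph{shear} is a non-constant $G$-equivariant morphism $s:Y_{\neq i}\to A_i$ for some $i$. It gives an automorphism $(y,z)\mapsto(s(z)y,z)$ of $Y_i\times Y_{\neq i}$ that descends to $X$. We denote the center of $G$ by $Z(G)$.

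\begin{Theorem}\label{Main}
Let $X=(Y_1\times\dots\times Y_n)/G$ be a minimal presentation. Then:
\begin{enumerate}
\item The map $\pi$ induces an isomorphism of group schemes
$$N_{\Aut_{Y_1}\times\dots\times\Aut_{Y_n}}(G)/G\cong\Aut_X^f.$$
\item There is a short exact sequence of group schemes
$$1\to\Big(\prod_{i=1}^n C_{\Aut_{Y_i}}(\alpha_i(G))\Big)/Z(G)\to\Aut_X^f\to M\to1$$
in which $M$ is finite.
\item If there is a shear, then $\Aut_X^f$ has infinite index in $\Aut_X$. If there is none, then
$$[\Aut_X:\Aut_X^f]\leq\frac{(d_1+\dots+d_n)!}{d_1!\cdots d_n!}.$$
\item In both cases, $N_{\Aut_Y}(G)/G$ is an open subgroup scheme of finite index in $\Aut_X$.
\end{enumerate}
\end{Theorem}

Here $G$ may be non-commutative and non-reduced, and it need not act generically freely on any factor. The examples in Section \ref{sec: examples} show that the bound in (3) is attained for all $d_1,\dots,d_n$, that $M$ can be non-reduced for smooth threefolds, that the index in (4) can exceed $1$, and that (1) fails for actions that are only generically free.

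If $G$ acts by translations on an Abelian variety, we obtain the exact range in which Martin's two statements hold without change.

\begin{Corollary}\label{cor: abelian}
Let $A$ be an Abelian variety and $V$ a variety, both of positive dimension. Let $G\subseteq A$ be a finite subgroup scheme with a faithful action $\alpha$ on $V$, and let $X=(A\times V)/G$. The following are equivalent:
\begin{enumerate}
\item Every morphism $V/G\to A$ is constant.
\item The natural map $N_{\Aut_A\times\Aut_V}(G)/G\to\Aut_X$ is an isomorphism.
\item The subgroup scheme $(C_{\Aut_A}(G)\times C_{\Aut_V}(\alpha(G)))/G$ of $\Aut_X$ is normal, with finite and \'etale quotient.
\end{enumerate}
\end{Corollary}

The first condition is clear if $V/G\cong\PP^1$, so this contains \cite[Theorem 1.1, Corollary 1.2]{Mar22}. For products of curves, we get the following.

\begin{Corollary}\label{cor: curves}
Let $X=Y/G$ be a minimal presentation in which all $Y_i$ are curves. Assume that there is no shear, which is automatic if no $Y_i$ is an elliptic curve. Then $\Aut_X\cong N_{\Aut_Y}(G)/G$.
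\end{Corollary}

\begin{Remark}
Apart from \cite{Mar22}, the closest earlier results that we know are these.
\begin{itemize}
\item For smooth complex curves of genus at least $2$, Corollary \ref{cor: curves} follows from the uniqueness of minimal realizations, due to Catanese \cite{Cat00} for surfaces and to Fallucca, Gleissner, and Ruhland \cite[Theorem 2.8]{FGR25} in general. Actions that permute the factors are treated in the appendix to \cite{Rit25}. These arguments use uniformization and the topological fundamental group, so they do not apply to non-reduced $G$ or to infinitesimal automorphisms.
\item By Brion \cite[Proposition 5.6]{Bri22}, every smooth projective surface with a faithful action of an elliptic curve $E$ has the form $(E\times C)/G$ for a possibly singular curve $C$. Fong and Maccan \cite{FM24} determine $(\Aut_X^\circ)_{\rm red}$ for the non-ruled surfaces of this type, and their Picard schemes are studied in \cite{FMM26}. Theorem \ref{Main} applies to all these surfaces, and Corollary \ref{cor: abelian} gives the whole of $\Aut_X$ unless $C/G$ maps onto $E$.
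\item For $G=1$, the assertion on identity components is \cite[Corollary 4.2.7]{BSU13}. The idea of composing the projections of two product structures, which we adapt to quotients in Lemma \ref{lem: rectangle}, comes from work on the cancellation problem, see \cite{Fuj81,Hor85}.
\end{itemize}
\end{Remark}

\section{Notation and generalities on products and torsors}\label{sec: notation}

Normalizers and centralizers are taken in the sense of group schemes, and $\Aut(V)=\Aut_V(k)$. A finite group scheme decomposes as $G=G^\circ\rtimes G(k)$. We use the following standard facts about varieties $U,V,Y$.

\begin{itemize}
\item[(F1)] If $\pi:Y\to X$ is a torsor under a finite group scheme $G$, then an automorphism of $Y_T$ over a $k$-scheme $T$ descends to $X_T$ if and only if it normalizes $G$. This gives a monomorphism $\pi_*:N_{\Aut_Y}(G)/G\to\Aut_X$ \cite[Proposition 3.1]{Mar22}. Every endomorphism of $Y$ over $X$ is given by an element of $G(Y)=G(k)$.
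\item[(F2)] We have $\Aut^\circ_{U\times V}=\Aut_U^\circ\times\Aut_V^\circ$, and for any presentation $\Aut_X^\circ$ preserves the $f_i$. Both follow from Blanchard's Lemma \cite[Proposition 4.2.1, Corollary 4.2.7]{BSU13}.
\item[(F3)] (Rigidity.) Let $R$ be a connected reduced projective scheme. If a morphism from $R\times V$ to a variety contracts one slice $\{r\}\times V$, then it factors through $R$. In particular, a morphism from $U\times V$ to an Abelian variety is a sum of morphisms from $U$ and from $V$.
\item[(F4)] There is a largest Abelian subvariety $A_V\subseteq\Aut_V$. It is central in $\Aut_V^\circ$ \cite[Section 3.3]{Bri17} and has finite stabilizers on $V$ \cite[Proposition 2.2.1]{BSU13}. A complete subvariety through the identity generates an Abelian variety, so $A_V$ contains every connected reduced proper subscheme of $\Aut_V$ through the identity. By (F2), $A_{U\times V}=A_U\times A_V$.
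\end{itemize}

On a pointed connected reduced projective scheme $U$, pointed torsors under a finite group scheme $H$ correspond to homomorphisms from Nori's fundamental group scheme $\pi^N(U)$ to $H$ \cite[Chapter II]{Nor82}. Mehta and Subramanian \cite{MS02} proved that $\pi^N(U\times V)=\pi^N(U)\times\pi^N(V)$ for two such schemes. We use their theorem in the following form.

\begin{Lemma}\label{lem: kunneth}
Let $U,V$ be connected reduced projective schemes, and let $Q\to U\times V$ be a pointed torsor under a finite group scheme $H$. There are commuting subgroup schemes $H_U,H_V\subseteq H$, pointed torsors $Q_U\to U$ and $Q_V\to V$ under them, and a pointed $(H_U\times H_V)$-equivariant morphism $\iota:Q_U\times Q_V\to Q$ over $U\times V$. Moreover:
\begin{enumerate}
\item If some $Q|_{U\times\{v\}}$ reduces to $H'\subseteq H$, then $H_U\subseteq\gamma H'\gamma^{-1}$ for some $\gamma\in H(k)$.
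\item If $H_U=1$, in particular if some $Q|_{U\times\{v\}}$ is trivial, then $Q$ is pulled back from $V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take for $H_U$ and $H_V$ the images of $\pi^N(U)$ and $\pi^N(V)$ in $H$. This gives $\iota$. Choosing a point of $Q_V$ over $v$, we see that $Q|_{U\times\{v\}}$ is induced from $Q_U$. Changing the marked point of a torsor within its fiber conjugates the corresponding homomorphism by an element of $H(k)$. This proves Claim (1), and Claim (2) follows.
\end{proof}

\begin{Lemma}\label{lem: constant}
Let $Y=\prod Y_i$ and let $T$ be a $k$-scheme. A torsor $Q$ over $Y\times T$ that is pulled back from $Y_{\neq i}\times T$ for every $i$ is pulled back from $T$.
\end{Lemma}

\begin{proof}
Let $r_i$ be the endomorphism of $Y\times T$ that replaces the $i$-th coordinate by a fixed point of $Y_i$. Then $r_i^*Q\cong Q$ for all $i$, and $r_1\cdots r_n$ factors through $T$.
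\end{proof}

\begin{Lemma}\label{lem: multiple}
Let a finite group scheme $G$ act on a variety $U$, and let $s:U\to A$ be a morphism to an Abelian variety. Then $ms$ is $G^\circ$-invariant for some $m\geq1$.
\end{Lemma}

\begin{proof}
We may assume $p>0$. The morphism $G^\circ\times U\to A$, $(\gamma,u)\mapsto s(\gamma u)-s(u)$, factors through an infinitesimal neighborhood of $0$. Such a neighborhood is killed by a power of $p$.
\end{proof}

\section{Normalizers of free actions}\label{sec: normalizer}

A finite group scheme such as $\alpha_p$ has infinitely many automorphisms. We show that only finitely many of them are realized by the normalizer of a free action.

\begin{Proposition}\label{prop: finite}
If a finite group scheme $G$ acts freely on a variety $Y$, then the conjugation map $N_{\Aut_Y}(G)(k)\to\Aut(G)$ has finite image.
\end{Proposition}

We deduce this from the next lemma. Its proof bounds matrix coefficients with respect to all absolute values of $k$. The idea is modeled on the invariant norms used for complex pluricanonical representations \cite[\S14]{Uen75} and on Temkin's seminorms on differential forms \cite{Tem16}, but no results from these sources are needed.

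\begin{Lemma}\label{lem: finite}
Let $p>0$, let $q$ be a power of $p$, and let $Z$ be a variety with function field $F$ and relative Frobenius $Z\to Z^{(q)}$. Put $\Delta=Z\times_{Z^{(q)}}Z$, and let $W$ be the image of $H^0(\Delta,\OO_\Delta)$ in the generic stalk $F\otimes_{F^q}F$. Then $\Aut(Z)$ acts on $W$ through a finite group.
\end{Lemma}

\begin{proof}
We may enlarge $k$, so assume that it is uncountable. The space $W$ has finite dimension. Fix a basis, and let $r(g)$ be one of the matrix coefficients of $g^*$ for $g\in\Aut(Z)$. We have to show that $r$ takes finitely many values. Absolute values are real-valued and non-trivial. They are non-archimedean, and they extend to every overfield. For a finite set $S\subset k$, put $|S|=\max_{s\in S}|s|$.

\smallskip
\emph{Step 1: There is a finite set $S\subset k$ such that}
\begin{equation}\label{eq: bound}
|r(g)|\leq|S|\quad\text{for all $g\in\Aut(Z)$ and all absolute values of $k$.}
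\end{equation}
Choose a separating transcendence basis $t=(t_1,\dots,t_d)$ of $F$ and put $F_0=k(t)$. Let $w$ range over the absolute values of $F$ whose restriction to $F_0$ is the Gauss norm of an absolute value of $k$. Put $\|b\|_w=\max|b|_{w'}$, where $w'$ runs through the finitely many such absolute values that agree with $w$ on $k$. We write $\varphi\ll\psi$ if $\varphi\leq|S|_w\,\psi$ for a finite set $S\subset k$ that is independent of $w$ and of the variables $b$ and $g$ below.

For fixed $c\in F$ we have $\|c\|_w\ll1$. If $c\in F_0$, this is seen by writing $c$ as a quotient of polynomials in which the denominator has a coefficient equal to $1$. In general, it follows from a monic equation for $c$ over $F_0$.

As $F/F_0$ is separable, it has a basis $(e_j)$ contained in $F^q$. Let $(e_j^*)$ be the dual basis for the trace form. For $b\in F$, we have
$$b=\sum_jT_j(b)e_j,\qquad T_j(b)=\mathrm{Tr}_{F/F_0}(be_j^*),\qquad|T_j(b)|_w\leq\|be_j^*\|_w\ll\|b\|_w.$$
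This has two consequences.
\begin{itemize}
\item[(a)] If $\ell$ is a linear form on a fixed finite-dimensional $k$-subspace of $F$, then $|\ell(b)|_w\ll\|b\|_w$. Indeed, there is a non-zero $D\in k[t]$ such that all $DT_j(b)$ are polynomials for $b$ in this subspace, and $\ell(b)$ is a fixed linear combination of their coefficients.
\item[(b)] Write $b=\sum_Ib_It^I$ with $b_I\in F^q$ and $I\in\{0,\dots,q-1\}^d$. Then $|b_I|_w\ll|b|_w$. Indeed, if $b\in F_0$, then writing $b=P_1/P_2^q$ with $P_1,P_2\in k[t]$ shows that $|b_I|_w\leq|b|_w$. In general $b_I=\sum_jT_j(b)_Ie_j$, so $|b_I|_w\ll\|b\|_w$. By weak approximation, there is $\varepsilon\in F$ with $|\varepsilon|_w=1$ and $\|\varepsilon^qb\|_w=|b|_w$. Now apply the previous estimate to $\varepsilon^qb$.
\end{itemize}

The $k$-linear maps $\Theta_I:F\otimes_{F^q}F\to F$, $a\otimes b\mapsto ab_I$, are jointly injective. Fix $\omega\in W$ and a projective embedding of $Z$, with coordinates $x_\nu$ that do not vanish identically on $Z$. On each chart $x_\nu\neq0$, fix an expression $\omega=\sum_la_l\otimes b_l$, where $a_l$ and $b_l$ are polynomials in the $x_\mu/x_\nu$. Given $g$ and $w$, choose $\nu$ such that $|g^*(x_\mu/x_\nu)|_w\leq1$ for all $\mu$. For this chart, $|g^*a_l|_w$ and $|g^*b_l|_w$ are bounded by the absolute values of the coefficients of our finitely many polynomials. By (b), we get $|\Theta_I(g^*\omega)|_w\ll1$. This holds for all $w$, so $\|\Theta_I(g^*\omega)\|_w\ll1$. Applying (a) to the subspaces $\Theta_I(W)$ proves \eqref{eq: bound}. We may assume $1\in S$.

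\smallskip
\emph{Step 2: The $r(g)$ have bounded degree over a finitely generated field.}
Lift the basis of $W$ to $H^0(\Delta,\OO_\Delta)$ and complete it by a basis of the kernel of the map to $W$. Choose a finitely generated field $k_0\subset k$ containing $S$ over which the following are defined: $Z$, this basis, and line bundles generating $\mathrm{Pic}(Z)$ modulo numerical equivalence. Since $H^0(\Delta,\OO_\Delta)$ is a representation of the group scheme $\Aut_Z$, we can view $r$ as a regular function on $\Aut_Z$ defined over $k_0$.

Each $r(g)$ is algebraic over $k_0$. Otherwise, some absolute value of $k$ would be trivial on $k_0$ and satisfy $|r(g)|>1$, contrary to \eqref{eq: bound}. Thus $r$ takes countably many values, and so it is constant on the $k$-points of each connected component of $\Aut_Z$.

Let $H\subseteq\Aut_Z$ be the open subgroup scheme fixing the numerical class of an ample line bundle $\LL$. It is of finite type, because the graphs of its elements have the same Hilbert polynomial. Suppose that it has $e$ components and that the $m$-th power of its nilradical vanishes. The coset $Hg=\{h\mid h^*\LL\equiv g^*\LL\}$ is open and closed in $\Aut_Z$. It is stable under $\Aut(k/k_0)$, hence defined over $k_0$. The function $r|_{Hg}$ is a root of a non-zero polynomial of degree at most $em$ over $k$. Linear dependence descends, so the same holds over $k_0$. Therefore $[k_0(r(g)):k_0]\leq em$.

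\smallskip
\emph{Step 3: Conclusion.}
The conjugates of $r(g)$ over $k_0$ also satisfy \eqref{eq: bound}. Hence every coefficient $c$ of its minimal polynomial satisfies $|c|\leq|S|^{em}$ for all absolute values. Let $B$ be a normal projective model of $k_0$ over $\mathbb F_p$, and let $D_S$ be the sum of the polar divisors of the elements of $S$. The absolute values given by the prime divisors of $B$ show that $c\in H^0(B,\OO_B(emD_S))$. This set is finite, so only finitely many minimal polynomials occur.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: finite}]
Since $G=G^\circ\rtimes G(k)$ and both factors are preserved by $\Aut(G)$, we may assume that $p>0$ and $G=G^\circ$. Put $X=Y/G$. Choose a power $q$ of $p$ such that $a^q=0$ for all $a$ in the augmentation ideal of $\OO(G)$. Then $\OO_X\subseteq\OO_Y\subseteq\OO_X^{1/q}$. Let $Z$ be the variety with structure sheaf $\OO_X^{1/q}$, so that $X=Z^{(q)}$. The group $N_{\Aut_Y}(G)(k)$ acts compatibly on $Z\to Y\to X$, and the morphism
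$$\Delta=Z\times_XZ\to Y\times_XY\cong G\times Y\to G$$
is equivariant for its conjugation action on $G$. The induced map
$$\OO(G)\to k(Y)\otimes_{k(X)}k(Y)\to k(Z)\otimes_{k(X)}k(Z)$$
is injective. Thus $\OO(G)$ is a subrepresentation of $W$, and Lemma \ref{lem: finite} applies.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{sec: main}

We fix a minimal presentation $\pi:Y\to X$ and put $N=N_{\Aut_{Y_1}\times\dots\times\Aut_{Y_n}}(G)$. By (F2), this is an open subgroup scheme of $N_{\Aut_Y}(G)$.

\subsection{Lifting automorphisms}
We first show that a minimal presentation is determined by its fibrations.

\begin{Proposition}\label{prop: unique}
Let $\pi':Y'=Y_1'\times\dots\times Y_n'\to X$ be a second minimal presentation, with group scheme $G'$ and fibrations $f_i'$. Assume that $f_i$ and $f_i'$ have the same set-theoretic fibers for all $i$. Then there are isomorphisms $h_i:Y_i\to Y_i'$ with $\pi'\circ\prod h_i=\pi$.
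\end{Proposition}

\begin{proof}
Consider the $G'$-torsor $Q=Y\times_XY'\to Y$. Fix $i$, and let $H\subseteq G'$ be the subgroup scheme that Lemma \ref{lem: kunneth} attaches to the first factor of $Y_i\times Y_{\neq i}$. We claim that $H=1$.

The projection $u:Q\to Y'_{\neq i}$ is surjective and $G'$-equivariant. Let $z'\in Y'_{\neq i}(k)$. Choose $z\in Y_{\neq i}(k)$ such that $z'\in u(Q_z)$, where $Q_z=Q|_{Y_i\times\{z\}}$. For $j\neq i$, the map $f_j\pi$ contracts $Y_i\times\{z\}$, hence so does $f_j'\pi$. Thus $u(Q_z)$ is a finite set. Since $G'(k)$ permutes the connected components of $Q_z$ transitively, this set is $G'(k)z'$.

The preimage in $Q_z$ of the scheme-theoretic orbit $G'z'$ is therefore a $G'$-stable closed subscheme with full support. It descends to a closed subscheme of $Y_i$ with full support. As $Y_i$ is reduced, it is all of $Q_z$. So $u$ maps $Q_z$ equivariantly to $G'/G'_{z'}$, which means that $Q_z$ reduces to the stabilizer $G'_{z'}$. By Lemma \ref{lem: kunneth} (1), $H$ fixes a point of $G'(k)z'$.

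Since $z'$ was arbitrary, finitely many translates of the fixed scheme of $H$ cover the variety $Y'_{\neq i}$. Hence $H$ acts trivially on $Y'_{\neq i}$, and $H=1$ by minimality.

By Lemma \ref{lem: kunneth} (2) and Lemma \ref{lem: constant}, $Q$ is trivial, so there is a morphism $h:Y\to Y'$ over $X$. By symmetry there is one in the other direction, and (F1) shows that $h$ is an isomorphism. Finally, $f_i'\pi$ contracts the slices $\{y\}\times Y_{\neq i}$ and $Y_i'\to Y_i'/G'$ is finite. Thus the $i$-th component of $h$ contracts these slices too, and it factors through $Y_i$.
\end{proof}

For infinitesimal automorphisms, we use minimality in a different way: it says that the quotient maps to the stacks $[Y_{\neq i}/G]$ have no automorphisms.

\begin{Proposition}\label{prop: open}
The homomorphism $\pi_*:N_{\Aut_Y}(G)/G\to\Aut_X$ is an open immersion.
\end{Proposition}

\begin{proof}
Let $T$ be the spectrum of a finite local $k$-algebra, and let $g\in\Aut_X(T)$ reduce to the identity. It suffices to show that $g$ factors through $\pi_*$. Indeed, the monomorphism $\pi_*$ then induces an isomorphism of complete local rings at the identity, so it is \'etale.

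Let $Q\to Y_T$ be the pullback of the $G$-torsor $\pi_T$ along $g\circ\pi_T$. Fix $i$ and put $V=Y_{\neq i}$. The equivariant projection $Q\to V$ defines a morphism $Y_T\to[V/G]$, or equivalently a morphism
$$\psi:Y_i\times T\to\mathcal H:=\underline{\mathrm{Hom}}_k(V,[V/G]).$$
Since $V$ is proper and $[V/G]$ is of finite type with finite diagonal, $\mathcal H$ is an algebraic stack locally of finite type \cite[Theorem 1.2]{HR19}. The restriction $\psi|_{Y_i}$ is constant, and its value is the quotient map $\xi:V\to[V/G]$.

An automorphism of $\xi$ over a $k$-scheme $S$ is a morphism $\gamma:V\times S\to G$ satisfying $\gamma(v,s)v=v$. Since $G$ is affine, $\gamma$ lies in $G(S)$, and then $\gamma=1$ by minimality. Thus $\xi$ has trivial stabilizer. The locus of unramified stabilizers is open, so $\mathcal H$ is Deligne--Mumford near $\xi$. Hence there is an \'etale morphism $B\to\mathcal H$ from an affine scheme with a $k$-point above $\xi$ \cite[Tag 06N3]{Stacks}.

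By \'etaleness, the constant lift of $\psi|_{Y_i}$ extends to a lift $Y_i\times T\to B$ of $\psi$. This lift factors through $T$, because $B$ is affine and $H^0(Y_i,\OO_{Y_i})=k$. Therefore $Q$ is pulled back from $Y_{\neq i}\times T$.

By Lemma \ref{lem: constant}, $Q$ is the pullback of a $G$-torsor $T'\to T$. Over $T'$ it has a section, which is a $T'$-morphism $h:Y_{T'}\to Y_{T'}$ with $\pi h=g\pi$. By (F1), $h$ is an automorphism over each closed point of the finite scheme $T'$. Hence $h$ is an automorphism, and it normalizes $G$. As $T'\to T$ is faithfully flat, $g$ factors through $\pi_*$.
\end{proof}

\subsection{Automorphisms that move the fibrations}
We treat two situations at the same time. The first leads to Claim (3) of Theorem \ref{Main}, the second to Claim (4).
\begin{itemize}
\item[(A)] There is no shear. We put $\Sigma=\Aut(X)$.
\item[(B)] We are given $m\geq1$ and $G$-invariant morphisms $\theta_i:Y_i\to A_i$ with $\theta_i(ty)=mt+\theta_i(y)$ for $t\in A_i$. They induce $\theta:X\to A_Y=\prod A_i$, and we put $\Sigma=\{g\in\Aut(X)\mid\theta g=\theta\}$.
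\end{itemize}
A \emph{splitting} $Y=U\times V$ is a division of the factors $Y_i$ into two non-empty groups. Given a splitting and a line bundle $\LL$ on $X$, we write $\LL_{u,v}$ for the pullback of $\LL$ along the finite morphism $A_V\to X$, $t\mapsto\pi(u,tv)$.

\begin{Lemma}\label{lem: bundles}
If every $G$-equivariant morphism $U\to A_V$ is constant, then the isomorphism class of $\LL_{u,v}$ does not depend on $u$. In Situation {\rm(A)}, this applies to every splitting.
\end{Lemma}

\begin{proof}
Fix $(u_0,v_0)$. By (F3), the morphism $(u,v)\mapsto\LL_{u,v}\otimes\LL_{u_0,v_0}^{-1}$ to the dual Abelian variety $\widehat A_V$ has the form $\lambda(u)+\lambda'(v)$. We must show that $\lambda$ is constant.

The group $G(k)$ acts on $A_V$ by conjugation, hence on its Picard group, and $\LL_{\gamma u,\gamma v}=\gamma\LL_{u,v}$. Thus $\lambda\circ\gamma-\gamma\circ\lambda$ is constant for every $\gamma\in G(k)$. A $G(k)$-invariant polarization of $\widehat A_V$ gives an equivariant isogeny $\beta:\widehat A_V\to A_V$. The morphism
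$$s=\sum_{\gamma\in G(k)}\gamma^{-1}\circ\beta\circ\lambda\circ\gamma$$
is $G(k)$-equivariant and differs from $|G(k)|\,\beta\circ\lambda$ by a constant. Since $G^\circ$ centralizes $A_V$, Lemma \ref{lem: multiple} shows that a positive multiple of $s$ is $G$-equivariant, hence constant. So $\lambda$ is constant.

For the last assertion, note that a non-constant component $U\to A_i$ of an equivariant morphism gives a shear after composition with the projection $Y_{\neq i}\to U$.
\end{proof}

\begin{Lemma}\label{lem: rectangle}
In Situation {\rm(A)} or {\rm(B)}, let $g\in\Sigma$ and $\pi'=g\pi$. Let $Y=U\times V=U'\times V'$ be two splittings, and put $\Lambda=\pi(U\times\{v_0\})$ for some $v_0\in V(k)$. Then every connected component $\Lambda'$ of $\pi'^{-1}(\Lambda)$ is the product of a closed subset of $U'$ and a closed subset of $V'$.
\end{Lemma}

\begin{proof}
\emph{Step 1: Mixing coordinates.}
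Let $Q\to U\times V$ be the pullback of the $G$-torsor $\pi'$ along $\pi$. It has an equivariant projection to $U'\times V'$. Mark a point of $Q$ that lies over a point $(u_0,v_0)$ and projects into $\Lambda'$. Apply Lemma \ref{lem: kunneth}, and let $a_0\in Q_U$ and $b_0\in Q_V$ be the marked points. We obtain a morphism
$$(\varphi,\psi):Q_U\times Q_V\xrightarrow{\ \iota\ }Q\to U'\times V'.$$

Let $R_0$ be the connected component of $a_0$ in $(Q_U)_{\rm red}$. The $G(k)$-translates of the closed subset $\iota(Q_U\times\{b_0\})$ are equal or disjoint, and they cover $Q|_{U\times\{v_0\}}$. Hence $\iota(R_0\times\{b_0\})$ is a connected component of $Q|_{U\times\{v_0\}}$. The map $Q|_{U\times\{v_0\}}\to\pi'^{-1}(\Lambda)$ is open and closed, being a base change of the torsor $U\to U/G_{v_0}=\Lambda$. Therefore
\begin{equation}\label{eq: component}
\Lambda'=(\varphi,\psi)(R_0\times\{b_0\}).
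\end{equation}

The morphism $(a,a',b)\mapsto\pi'(\varphi(a,b),\psi(a',b))$ is invariant under the action of $H_V$ on $b\in Q_V$. It descends to
$$\mu:R_0\times R_0\times V\to X.$$
Write $\bar a$ for the image of $a$ in $U$, and let $f':X\to U'/G$ and $f'':X\to V'/G$ be the fibrations defined by $\pi'$. By construction, $\mu(a,a,v)=\pi(\bar a,v)$ and
\begin{equation}\label{eq: mix}
f'\mu(a,a',v)=f'\pi(\bar a,v),\qquad f''\mu(a,a',v)=f''\pi(\bar a',v).
\end{equation}

\smallskip
\emph{Step 2: Lifting $\mu$.}
The pullback of the torsor $\pi$ along $\mu$ has the section $v\mapsto(u_0,v)$ over $\{(a_0,a_0)\}\times V$. By Lemma \ref{lem: kunneth} (2), it comes from a torsor $P\to R_0\times R_0$, and the section corresponds to a point $r_0\in P(k)$. Let $R$ be the connected component of $r_0$ in $P_{\rm red}$. The map $R\to R_0\times R_0$, $r\mapsto(a(r),a'(r))$, is surjective, and $\mu$ lifts to a morphism $R\times V\to U\times V$ with $(r_0,v)\mapsto(u_0,v)$. By (F3), its first component factors through $R$. Thus
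\begin{equation}\label{eq: lift}
\mu(a(r),a'(r),v)=\pi(c(r),\sigma(r)v)
\end{equation}
for a morphism $c:R\to U$ and a family $\sigma$ of endomorphisms of $V$ with $\sigma(r_0)=\id$.

Each $\sigma(r)$ preserves the algebraic equivalence class of an ample line bundle. Hence it is finite and surjective, and the two sheaves $\OO_V\subseteq\sigma(r)_*\OO_V$ have the same Hilbert polynomial. So $\sigma(r)$ is an automorphism. By (F4), $\sigma$ is a morphism $R\to A_V$.

\smallskip
\emph{Step 3: The morphism $\sigma$ is constant.}
In Situation (A), let $\LL'$ and $\LL''$ be the pullbacks of ample line bundles along $f'$ and $f''$. Then $\LL=\LL'\otimes\LL''$ is ample. Put $v=tv_0$ in \eqref{eq: lift} and pull $\LL$ back to $A_V$. Writing $\tau$ for translations and using \eqref{eq: mix}, we find
$$\tau_{\sigma(r)}^*\LL_{c(r),v_0}\cong\LL'_{\bar a(r),v_0}\otimes\LL''_{\bar a'(r),v_0}.$$
By Lemma \ref{lem: bundles}, this says that $\tau_{\sigma(r)}$ fixes the class of the ample line bundle $\LL_{u_0,v_0}$. Only finitely many translations do so.

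In Situation (B), each component $X\to A_i$ of $\theta$ factors through $f'$ or $f''$, because $\theta\pi'=\theta\pi$. If $Y_i$ is a factor of $V$, then \eqref{eq: mix} and \eqref{eq: lift} give $\theta_i(\sigma_i(r)v_i)=\theta_i(v_i)$, where the subscript denotes the $i$-th component. Hence $m\sigma(r)=0$.

In both cases $\sigma$ has finite image, so $\sigma(r)=\id$ for all $r$. Now \eqref{eq: lift} gives $\mu(R_0\times R_0\times\{v_0\})\subseteq\Lambda$. In other words, the connected set $\varphi(R_0\times\{b_0\})\times\psi(R_0\times\{b_0\})$ lies in $\pi'^{-1}(\Lambda)$. It contains $\Lambda'$ by \eqref{eq: component}, so it equals $\Lambda'$.
\end{proof}

\begin{Proposition}\label{prop: count}
Put $d=d_1+\dots+d_n$. In Situation {\rm(A)} or {\rm(B)}, the following hold:
\begin{enumerate}
\item The index of $\Sigma\cap\Aut_X^f(k)$ in $\Sigma$ is at most $d!/(d_1!\cdots d_n!)$.
\item If all $d_i$ equal $1$, then every element of $\Sigma$ permutes the fibrations $f_i$.
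\item If $n=2$, then an element of $\Sigma$ that preserves $f_1$ also preserves $f_2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Fix $x\in X(k)$ and a finite subset $\Sigma_0\subseteq\Sigma$, and put $J=\Sigma_0\times\{1,\dots,n\}$. For $\kappa=(g,i)\in J$, choose $(y,z)\in Y_i\times Y_{\neq i}$ with $g\pi(y,z)=x$, and put
$$\Lambda_\kappa^+=g\pi(Y_i\times\{z\}),\qquad\Lambda_\kappa^-=g\pi(\{y\}\times Y_{\neq i}).$$
These are irreducible closed sets of dimension $d_i$ and $d-d_i$, and $\Lambda_\kappa^-$ is the fiber of $f_ig^{-1}$ through $x$.

Call a closed set $S\ni x$ a \emph{$\kappa$-rectangle} if every connected component of $(g\pi)^{-1}(S)$ is a product in $Y_i\times Y_{\neq i}$. An intersection of $\kappa$-rectangles is again one. By Lemma \ref{lem: rectangle}, all the sets $\Lambda^\pm_{\kappa'}$ with $\kappa'\in J$ are $\kappa$-rectangles. Since $g\pi$ is finite and flat, local dimensions at $x$ can be computed on preimages at $(y,z)$. Hence every $\kappa$-rectangle satisfies
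\begin{equation}\label{eq: additive}
\dim_xS=\dim_x(S\cap\Lambda_\kappa^+)+\dim_x(S\cap\Lambda_\kappa^-).
\end{equation}

Form a finite set $\Omega$ that has, for each $\epsilon\in\{+,-\}^J$, exactly $\dim_x\bigcap_{\kappa\in J}\Lambda_\kappa^{\epsilon_\kappa}$ elements labeled $\epsilon$. Let $\Omega_\kappa^\pm$ be the subset of elements whose label has $\epsilon_\kappa=\pm$. Repeated use of \eqref{eq: additive} gives
$$\Big|\bigcap_{\kappa\in J'}\Omega_\kappa^{\epsilon_\kappa}\Big|=\dim_x\bigcap_{\kappa\in J'}\Lambda_\kappa^{\epsilon_\kappa}$$
for every $J'\subseteq J$ and every choice of signs. In particular, $|\Omega|=d$. Moreover, for each $g\in\Sigma_0$, the sets $\Omega^+_{g,1},\dots,\Omega^+_{g,n}$ are disjoint and have sizes $d_1,\dots,d_n$, so they form an ordered partition of $\Omega$.

The same formula shows that $\Omega_{g,i}^-=\Omega_{g',j}^-$ if and only if the irreducible sets $\Lambda_{g,i}^-$ and $\Lambda_{g',j}^-$ coincide. By (F3), this happens if and only if $f_ig^{-1}$ and $f_jg'^{-1}$ have the same fibers. Thus elements of distinct left cosets of $\Aut_X^f(k)$ give distinct ordered partitions, which proves Claim (1).

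For the other claims, take $\Sigma_0=\{\id,g\}$. Two partitions into singletons differ by a permutation, and a partition into two parts is determined by its first part.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For Claim (1), the map $N/G\to\Aut_X$ is an open immersion by Proposition \ref{prop: open}, and its image lies in $\Aut_X^f$. If $g\in\Aut_X^f(k)$, then Proposition \ref{prop: unique}, applied to $g\pi$ and $\pi$, lifts $g$ to $\prod\Aut(Y_i)$. By (F1), the lift lies in $N(k)$.

For Claim (2), the product of the centralizers is the kernel of the conjugation action of $N$ on $G$, and it meets $G$ in $Z(G)$. This gives the exact sequence, with $M$ locally of finite type. The group $M(k)$ is a quotient of the image of $N(k)$ in $\Aut(G)$, which is finite by Proposition \ref{prop: finite}. Hence $M$ is finite.

The bound in Claim (3) is Proposition \ref{prop: count} (1) in Situation (A). Conversely, let $s$ be a shear and put $h(y,z)=(s(z)y,z)$. For $l\neq0$, the morphism $ls$ is non-constant, so $h^l\notin N(k)$. Two lifts of an automorphism of $X$ differ by an element of $G(k)\subseteq N(k)$. By Claim (1), no non-trivial power of $\pi_*h$ lies in $\Aut_X^f$, so the index is infinite.

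In Claim (4), openness is Proposition \ref{prop: open}. It remains to show that the group $\Gamma$ of automorphisms of $X$ that lift to $Y$ has finite index in $\Aut(X)$. The \'etale fundamental group of $X$ is topologically finitely generated \cite[Expos\'e X, Th\'eor\`eme 2.9]{SGA1}, so $X$ has finitely many \'etale covers of each degree. Thus a subgroup of finite index of $\Aut(X)$ lifts to $Y/G^\circ$, and we may assume $G=G^\circ$.

Now $A_Y$ commutes with $G$, so it acts on $X$. By Proposition \ref{prop: open}, every Abelian subvariety of $\Aut_X$ is the image of one in $\Aut_Y$. Hence we get an isogeny $\nu:A_Y\to A_X$.

Let us construct data as in Situation (B). Pull back an ample line bundle on $Y_i$ along the orbit maps $A_i\to Y_i$, and subtract the class obtained at a base point. This defines $\lambda_i:Y_i\to\widehat A_i$ with $\lambda_i(ty)=\phi_i(t)+\lambda_i(y)$, where $\phi_i$ is a polarization. Compose $\lambda_i$ with an isogeny $\beta_i:\widehat A_i\to A_i$ such that $\beta_i\phi_i$ is multiplication by a positive integer. By Lemma \ref{lem: multiple}, suitable multiples $\theta_i$ of the $\beta_i\lambda_i$ are $G$-invariant and satisfy (B) with a common $m$. By (F3), we have $\theta(tx)=\theta_0(t)+\theta(x)$ for $t\in A_X$, where $\theta_0:A_X\to A_Y$ is an isogeny with $\theta_0\nu=m$.

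The group of morphisms $X\to A_Y$ modulo constants is $\mathrm{Hom}(\mathrm{Alb}(X),A_Y)$, which is finitely generated. So a subgroup $\Gamma'\subseteq\Aut(X)$ of finite index acts trivially on it modulo $m$. Let $g\in\Gamma'$. Since $A_Y(k)$ is divisible, we can write $\theta g=\theta+ms$ for a morphism $s:X\to A_Y$. Put $\bar s=\nu s$ and define $\delta:X\to X$ by $\delta(x)=\bar s(x)x$. Then $\theta\delta=\theta g$.

We claim that $\delta\in\Gamma$. By (F3), $\bar s(tx)=s_0(t)+\bar s(x)$ for an endomorphism $s_0$ of $A_X$. Let $c_g$ be the automorphism of $A_X$ given by conjugation by $g$. Evaluating $\theta g=\theta+\theta_0\bar s$ at $tx$ gives $\theta_0c_g=\theta_0(1+s_0)$, hence $c_g=1+s_0$. Substitution now shows that $x\mapsto(-c_g^{-1}\bar s(x))\,x$ is inverse to $\delta$. Moreover, $y\mapsto s(\pi(y))\,y$ is a morphism of $G$-torsors covering $\delta$, so it is an automorphism of $Y$. This proves the claim.

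We have $g\delta^{-1}\in\Sigma$, so $\Gamma'\subseteq\Sigma\cdot\Gamma$. By Claim (1) and Proposition \ref{prop: count} (1) in Situation (B), the set $\Sigma\cdot\Gamma$ is a finite union of left cosets of $\Gamma$. Hence $\Gamma$ has finite index in $\Aut(X)$.
\end{proof}

\begin{Remark}
Claim (4) extends to non-diagonal actions. If $G$ is any finite group scheme acting freely on $Y$, then $G^\circ$ acts diagonally by (F2), and it suffices to assume that $Y\to Y/G^\circ$ is minimal. Indeed, infinitesimal automorphisms lift along the \'etale cover $Y/G^\circ\to X$, and the above reduction to $G=G^\circ$ applies without change.
\end{Remark}

\section{Applications and examples}\label{sec: examples}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor: abelian}]
The presentation is minimal. A non-constant morphism $V/G\to A$ gives a shear, so by Theorem \ref{Main} (3), each of (2) and (3) implies (1). Assume (1), and choose $m\geq1$ with $G\subseteq A[m]$.

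We first show that there is no shear. By (1), there is none with target $A$. By Lemma \ref{lem: bundles} and the seesaw principle, every line bundle $\LL$ on $X$ therefore satisfies $\pi^*\LL\cong\LL_A\boxtimes\LL_V$. Let $s:A\to A_V$ be equivariant, let $g$ be the automorphism of $X$ induced by $(a,v)\mapsto(a,s(a)v)$, and let $\LL$ be ample. Since $\pi^*g^*\LL$ is also an exterior product, the class of $s(a)^*\LL_V$ is independent of $a$. As $\LL_V$ is ample on an $A_V$-orbit, $s$ is constant.

Next, let $\varphi:X\to A/G$ be any morphism. By (F3), $\varphi\pi(a,v)=\varphi_1(a)+\varphi_2(v)$ with $\varphi_1$ a homomorphism. Then $m\varphi_2$ is $G$-invariant. Since $A/G$ is isogenous to $A$, Condition (1) shows that $\varphi_2$ is constant. So $\varphi$ contracts the fibers of $f_1:X\to A/G$. Taking $\varphi=f_1g^{\pm1}$, we see that every $g\in\Aut(X)$ preserves $f_1$. By Proposition \ref{prop: count} (3), we get $\Aut_X=\Aut_X^f$, and (2) follows from Theorem \ref{Main} (1).

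Finally, the linear part on $A$ defines a homomorphism from $N$ to the finite constant group scheme $(\mathrm{End}(A)/m)^\times$. Its kernel centralizes $G\subseteq A[m]$. Hence $M$ is a quotient of a finite constant group scheme, which proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: curves}]
If $A_i\neq0$, then $A_i$ acts transitively on the curve $Y_i$, so $Y_i$ is elliptic. This justifies the assertion about shears. Let $g\in\Aut(X)$. By Proposition \ref{prop: count} (2), the presentations $g\pi$ and $\pi$ have the same fibrations up to order. So $g$ lifts to $Y$ by Proposition \ref{prop: unique}, and the open immersion of Proposition \ref{prop: open} is surjective.
\end{proof}

\subsection{Sharpness}

\begin{Example}
Take $G=1$ and $Y_i=(\PP^1)^{d_i}$. There is no shear, and the permutations of the copies of $\PP^1$ show that equality holds in Theorem \ref{Main} (3).
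\end{Example}

\begin{Example}
The group scheme $M$ need not be \'etale. Let $p=2$, and let $E_1,E_2,E_3$ be ordinary elliptic curves. Fix embeddings of $\mu_4$ into $E_1$ and $E_2$, written additively, and a point $a\in E_3$ of order $2$. Let $G=\mu_2\times\ZZ/2\ZZ$ act on $E_1\times E_2\times E_3$ by
$$\tau_u(x,y,z)=(x+u,y+u,z)\quad(u\in\mu_2),\qquad\sigma(x,y,z)=(-x,-y,z+a).$$
This is a minimal presentation of a smooth threefold. For $u\in\mu_4$, we have $\tau_u\sigma\tau_u^{-1}=\tau_{2u}\sigma$. Thus $\mu_4$ normalizes $G$ and meets its centralizer in $\mu_2$. Hence $M$ contains $\mu_4/\mu_2\cong\mu_2$.
\end{Example}

\begin{Example}
The index in Theorem \ref{Main} (4) can exceed $1$, and Corollary \ref{cor: curves} needs its hypothesis on shears. Let $E$ be an elliptic curve. The map $\pi:E^2\to E^2$, $(x,y)\mapsto(x+y,x-y)$, is a minimal presentation with $G=E[2]$. A lift of $g(x,y)=(x,x+y)$ would have linear part
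$$\pi^{-1}g\pi=\frac12\begin{pmatrix}3&1\\-1&1\end{pmatrix},$$
which is not an endomorphism of $E^2$.
\end{Example}

\begin{Example}
Freeness cannot be weakened to generic freeness. Let $p>0$, and let $G=\alpha_p\rtimes\mu_p$ act on $\PP^1$ by $t\mapsto at+b$. The diagonal action on $\PP^1\times\PP^1$ is free at pairs of distinct points of $\mathbb A^1$. Comparing degrees, we see that the quotient map is the relative Frobenius. So $X\cong\PP^1\times\PP^1$ and $\dim\Aut_X^f=6$. On the other hand, $N(k)$ fixes the unique $G$-fixed point of each factor, so $\dim N\leq4$.
\end{Example}

\begin{thebibliography}{FMM26}

\bibitem[BM90]{BM90}
C.~Bennett and R.~Miranda, \emph{The automorphism groups of the hyperelliptic surfaces}, Rocky Mountain J. Math. {\bf 20} (1990), no.~1, 31--37.

\bibitem[BM76]{BM76}
E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces in char. $p$. III}, Invent. Math. {\bf 35} (1976), 197--232.

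\bibitem[Bri17]{Bri17}
M.~Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. {\bf 94} (2017), 53--126.

\bibitem[Bri22]{Bri22}
M.~Brion, \emph{Actions of finite group schemes on curves}, arXiv:2207.08209.

\bibitem[BSU13]{BSU13}
M.~Brion, P.~Samuel, and V.~Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, CMI Lecture Series in Mathematics, vol.~1, Hindustan Book Agency, New Delhi, 2013.

\bibitem[Cat00]{Cat00}
F.~Catanese, \emph{Fibred surfaces, varieties isogenous to a product and related moduli spaces}, Amer. J. Math. {\bf 122} (2000), no.~1, 1--44.

\bibitem[FGR25]{FGR25}
F.~Fallucca, C.~Gleissner, and N.~Ruhland, \emph{On rigid varieties isogenous to a product of curves}, arXiv:2504.11032.

\bibitem[FM24]{FM24}
P.~Fong and M.~Maccan, \emph{Isotrivial elliptic surfaces in positive characteristic}, arXiv:2405.11602.

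\bibitem[FMM26]{FMM26}
P.~Fong, M.~Maccan, and L.~Modin, \emph{Generalizations of Igusa surfaces}, arXiv:2611.12201.

\bibitem[Fuj81]{Fuj81}
T.~Fujita, \emph{Cancellation problem of complete varieties}, Invent. Math. {\bf 64} (1981), 119--121.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Mathematics, vol.~224, Springer, Berlin, 1971.

\bibitem[HR19]{HR19}
J.~Hall and D.~Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory {\bf 13} (2019), no.~7, 1633--1675.

\bibitem[Hor85]{Hor85}
C.~Horst, \emph{Decomposition of compact complex varieties and the cancellation problem}, Math. Ann. {\bf 271} (1985), 467--477.

\bibitem[Mar22]{Mar22}
G.~Martin, \emph{Automorphism group schemes of bielliptic and quasi-bielliptic surfaces}, \'Epijournal G\'eom. Alg\'ebrique {\bf 6} (2022), Article no.~9.

\bibitem[MS02]{MS02}
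V.~B. Mehta and S.~Subramanian, \emph{On the fundamental group scheme}, Invent. Math. {\bf 148} (2002), 143--150.

\bibitem[Nor82]{Nor82}
M.~V. Nori, \emph{The fundamental group-scheme}, Proc. Indian Acad. Sci. Math. Sci. {\bf 91} (1982), 73--122.

\bibitem[Rit25]{Rit25}
C.~Rito, \emph{Computation of singular Godeaux surfaces and a new explicit fake quadric}, with an appendix by C.~Gleissner and N.~Ruhland, arXiv:2509.08198.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem[Tem16]{Tem16}
M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in: \emph{Nonarchimedean and Tropical Geometry}, Simons Symposia, Springer, Cham, 2016, pp.~195--285.

\bibitem[Uen75]{Uen75}
K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Mathematics, vol.~439, Springer, Berlin, 1975.

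\end{thebibliography}
\end{document}
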